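\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{no}{\textbf{Note}}
\newtheorem{rem}{\textbf{Remark}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\pagestyle{plain}
\mainmatter

\title{On the Secrecy Capacity of Linear Minimum Storage
Regenerating Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Huang, Parampalli
and Xian on the secrecy capacity of linear minimum storage regenerating
(MSR) codes against an $(l_1,l_2)$-eavesdropper. First, we place the
kernels of the repair maps in the column space of a parity-check matrix,
where they satisfy one direct-sum identity. Second, two dimension counts
based on this identity give the amount of hidden data and its decay with
each observed repair. Finally, both the exact value and the upper bound in
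the theorem are read off from one recursion. The proof is self-contained
and covers all parameters of the original statement.

{\bf Key Words: } MSR Codes, Secrecy Capacity, Parity-Check Matrix,
Repair Kernels.
\end{abstract}

\section{INTRODUCTION}

A distributed storage system survives failures by rebuilding each lost node
from the others. The rebuilding traffic can reveal more than the rebuilt
node stores, and this limits the size of a file that the system can keep
secret.

\subsection{Regenerating Codes.}

A regenerating code \cite{Dimakis} keeps $\alpha$ symbols on each of $n$
nodes. Any $k$ nodes determine the message, and a lost node is rebuilt from
$d$ helpers that send $\beta$ symbols each. Minimum storage regenerating
(MSR) codes are those with message size $k\alpha$ and
$\alpha=(d-k+1)\beta$. We consider linear MSR codes with exact repair and
$n=d+1$, and we write
\[
r=d-k+1=n-k,\qquad\text{so that}\qquad \alpha=r\beta .
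\]

\subsection{Secure Regenerating Codes.}

An $(l_1,l_2)$-eavesdropper reads the contents of $l_1$ nodes and all data
sent to repair $l_2$ other nodes. The secrecy capacity $B^{(s)}$ of a code
is the largest size of a file that it can store while revealing nothing to
such an eavesdropper.

{\bf Related work:} Secrecy under repair was introduced by Pawar et al.\
\cite{Pawar}, and the $(l_1,l_2)$ model by Shah et al.\ \cite{ShahSecure}.
Rawat et al.\ \cite{RKSV} proved
$B^{(s)}\leq(k-l_1-l_2)(1-1/r)^{l_2}\alpha$ for $l_2\leq2$. Goparaju et
al.\ \cite{Goparaju} extended this bound to all $l_2$ by an induction on
sums of repair subspaces transported by the coding matrices, written out
for $r=2$. Sasidharan et al.\ \cite{Sasidharan} proved that the secure
product-matrix codes of \cite{ShahSecure} are optimal.

Huang, Parampalli and Xian \cite[Theorem 6]{HPX} then obtained a formula
for the secrecy capacity of every linear MSR code with $n=d+1$. They
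evaluated it when $(l_2-1)\beta<r$, and otherwise gave a bound that
contains the one in \cite{Goparaju}. Their result is Theorem \ref{main}
below. The later papers \cite{Rawat,HPX2,RK} rely on results of
\cite{HPX}, and we know of no other proof of the complete theorem.

{\bf Contributions:} We prove this theorem by following the data that the
helpers do \emph{not} send. The proof in \cite{HPX} computes joint
entropies of repair data, and so has to control the dependence between
messages with different senders and different recipients. In the column
space of a parity-check matrix, the unsent data of any $r$ helpers span one
and the same subspace (Lemma \ref{key}). After this, no joint entropy of
repair data has to be manipulated, no coding matrices are multiplied, and
$r=2$ and $\beta=1$ need no separate treatment. Table \ref{compare}
compares the two proofs.

\begin{table}[ht]
\centering
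\caption{Two Proofs of the Secrecy Capacity Theorem}\label{compare}
\begin{tabular}{|p{0.25\textwidth}|p{0.36\textwidth}|p{0.31\textwidth}|}
\hline
Step & Huang et al.\ \cite{HPX} & This paper\\ \hline
Structure of repair, symmetry of helpers &
Chains of entropy identities (Lemmas 4--6) &
One direct sum (Lemma \ref{key})\\ \hline
Amount of hidden data &
Lemmas 3, 5 and 6 combined in Theorem 1 &
Rank--nullity (Lemma \ref{hidden})\\ \hline
Effect of one more observed repair &
Removal of redundant messages (Lemma 8), then double counts of a
conditional entropy (Theorems 2--5) &
Two subspaces that meet in zero (Lemma \ref{step})\\ \hline
\end{tabular}
\end{table}

Several ingredients are borrowed. The description of an MDS code by node
subspaces, with a complementary subspace for each repair, is set out by Liu
and Wu \cite{LiuWu}. Zhang, Li and Hu \cite{ZLH} use the zero-sum tuples of
kernel vectors of a repair operation to study bandwidth. For a single
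failed node, Lemma \ref{key} is a form of interference alignment
\cite{ShahIA}. Related direct-sum counts, for intersections of the row
spaces of repair matrices, appear in \cite{TWB,BVK}. The inequality in
Lemma \ref{step} occurs in an equivalent form in the proof of
\cite[Theorem 5]{HPX}, and for $r=2$ in \cite{Goparaju}. The idea of
sharpening it by integrality is taken from \cite{HPX}. The pre-coding in
Lemma \ref{capacity} is the rank-metric coset scheme of Silva and
Kschischang \cite{SK}, of the kind used for storage in \cite{RKSV}. What we
add is the derivation in Section 3.

{\bf Organization:} Section 2 fixes the model and expresses secrecy
capacity as a dimension. Section 3 proves the direct-sum identity and its
two consequences. Section 4 deduces the theorem, and Section 5 is the
conclusion.

\section{PRELIMINARIES}

In this section, we define the codes and the eavesdropper, and recall the
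standard reduction of secrecy to linear algebra.

\subsection{Notation}

\begin{definition}(Linear MSR Code):
A linear MSR code with parameters $\{n=d+1,k,d,\alpha=r\beta,\beta\}$
consists of a subspace $C\subseteq(\F_q^\alpha)^n$ and linear maps
$s_i^j:\F_q^\alpha\to\F_q^\beta$, for $i\neq j$, with two properties.
\begin{enumerate}
\item Reconstruction: the projection of $C$ to any $k$ nodes is a bijection
onto $(\F_q^\alpha)^k$.
\item Regeneration: for $w=(w_1,\ldots,w_n)\in C$, the messages
$s_i^j(w_i)$, $i\neq j$, determine $w_j$. In particular, $w_j=0$ if they
all vanish.
\end{enumerate}
\end{definition}

For a set $F$ of nodes and a node $i\notin F$, let
\[
K_i^F=\{x\in\F_q^\alpha:\ s_i^j(x)=0\ \text{for all } j\in F\},
\qquad K_i^j=K_i^{\{j\}}.
\]
As in \cite{HPX}, $S_i^F$ denotes the messages from $i$ to $F$ when the
codeword is uniformly random. Entropy is measured in field symbols, so the
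entropy of a linear function of a uniform vector is its rank. Hence
\begin{equation}\label{rank}
H(S_i^F)=\alpha-\dim K_i^F .
\end{equation}

\subsection{Secrecy Capacity as a Dimension}

$\blacktriangleright$ \emph{\textbf{Eavesdropper Model:}} Fix
$l_1+l_2\leq k-1$. The eavesdropper chooses disjoint sets $E,F$ with
$|E|=l_1$ and $|F|=l_2$. Its \emph{view} of a codeword $w$ consists of
$w_i$ for $i\in E$ and $s_i^j(w_i)$ for $j\in F$, $i\neq j$. Let
$N_{E,F}\subseteq C$ be the subspace of codewords with zero view.

A secure scheme is a random codeword $X$, with any distribution, and a file
$D$ that is a function of $X$ and is independent of the view for each
$(E,F)$. The secrecy capacity $B^{(s)}$ is the largest possible $H(D)$.

\begin{no}
The code may be run, with the same matrices, over an extension field
$\F_Q$, and $H(D)$ is then measured in symbols of $\F_Q$. This changes no
rank or dimension. The same convention underlies the equality in
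\cite{HPX}, which is attained by rank-metric pre-coding
\cite[Remark 2]{HPX}. The upper bounds hold with or without an extension.
\end{no}

\begin{lemma}\label{capacity}
$B^{(s)}=\min_{E,F}\dim N_{E,F}$.
\end{lemma}

\begin{proof}
Call the minimum $b$. The view of a minimizing pair confines $X$ to a coset
of a space of dimension $b$. Thus $H(D)=H(D\mid\text{view})\leq b$.

To attain $b\geq1$, identify $C$ with $\F_q^{k\alpha}$, put
$Q=q^{k\alpha}$, and choose a basis $\gamma_1,\ldots,\gamma_{k\alpha}$ of
$\F_Q$ over $\F_q$. Define the $\F_Q$-linear map
\[
\varphi:\F_Q^{k\alpha}\to\F_Q^b,\qquad
\varphi(x)=\Big(\sum_i\gamma_i^{q^h}x_i\Big)_{0\leq h<b}.
\]
For each $(E,F)$, it maps the $\F_Q$-span of $N_{E,F}$ onto $\F_Q^b$.
Otherwise some nonzero vector $(a_h)$ is orthogonal to $\varphi(x)$ for all
$x\in N_{E,F}$. Such $x$ have $x_i^q=x_i$, so the elements
$\sum_i\gamma_ix_i$ are roots of $\sum_{h<b}a_hz^{q^h}$. This gives at
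least $q^b$ distinct roots of a nonzero polynomial of degree at most
$q^{b-1}$, which is impossible.

Now let $X$ be uniform and $D=\varphi(X)$. Given any view, $X$ is uniform
on a coset of the span of $N_{E,F}$, so $D$ is uniform on $\F_Q^b$. Hence
$D$ is independent of the view and $H(D)=b$. \qed
\end{proof}

\section{REPAIR KERNELS OF LINEAR MSR CODES}

In this section, we put all nodes into one vector space and count
dimensions there.

\subsection{A Direct-Sum Identity}

Let $[P_1\ \cdots\ P_n]$ be a parity-check matrix of $C$, with blocks of
size $r\alpha\times\alpha$. A codeword supported on $r$ nodes vanishes on
the other $k$ and so is zero. Thus any $r$ blocks form an invertible
matrix. We use $P_i$ to identify the content space of node $i$ with the
column space $U_i$ of $P_i$ in $V=\F_q^{r\alpha}$. Then
$K_i^F\subseteq U_i$, and
\begin{equation}\label{model}
\left\{\begin{aligned}
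&V=\bigoplus_{i\in T}U_i\quad\text{for every set $T$ of $r$ nodes},\\
&C=\{(w_1,\ldots,w_n):\ w_i\in U_i,\ w_1+\cdots+w_n=0\}.
\end{aligned}\right.
\end{equation}
Define
\[
L^j=\sum_{i\neq j}K_i^j,\qquad L^F=\bigcap_{j\in F}L^j,\qquad
L^\emptyset=V .
\]
Clearly $K_i^F\subseteq L^F$ for $i\notin F$. The regeneration property
becomes
\begin{equation}\label{repair}
L^j\cap U_j=\{0\}.
\end{equation}
Indeed, suppose that $v=\sum_{i\neq j}w_i$ lies in $U_j$, with
$w_i\in K_i^j$. Setting $w_j=-v$ gives a codeword whose messages to $j$ all
vanish, so $v=0$.

\begin{lemma}\label{key}
Let $|F|\leq k-1$. For every set $T$ of $r$ nodes outside $F$,
\begin{equation}\label{sum}
L^F=\bigoplus_{i\in T}K_i^F .
\end{equation}
Consequently, the spaces $K_i^F$, $i\notin F$, have a common dimension
$u(F)$, and $\dim L^F=r\,u(F)$.
\end{lemma}

\begin{proof}
Let $j\in F$. By (\ref{repair}), $\dim L^j\leq r\alpha-\alpha$. By
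(\ref{model}), the sum $\sum_{i\in T}K_i^j\subseteq L^j$ is direct, so its
dimension is at least $r(\alpha-\beta)=r\alpha-\alpha$. It therefore equals
$L^j$. In other words, a vector of $V=\bigoplus_{i\in T}U_i$ lies in $L^j$
exactly when its $i$-th component lies in $K_i^j$ for every $i\in T$.
Imposing this for all $j\in F$ gives (\ref{sum}).

At least $r+1$ nodes lie outside $F$. Given two of them, $g$ and $g'$,
choose $T$ containing $g$ but not $g'$. Replacing $g$ by $g'$ in
(\ref{sum}) shows that $\dim K_g^F=\dim K_{g'}^F$. \qed
\end{proof}

\subsection{Two Dimension Counts}

\begin{lemma}\label{hidden}
For every eavesdropper $(E,F)$, we have $\dim N_{E,F}=(k-l_1-l_2)\,u(F)$.
\end{lemma}

\begin{proof}
By regeneration, a codeword has zero view exactly when $w_i=0$ for
$i\in E\cup F$ and $w_i\in K_i^F$ for all other $i$. So (\ref{model})
identifies $N_{E,F}$ with the kernel of the summation map
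\[
\prod_{i\notin E\cup F}K_i^F\longrightarrow L^F .
\]
There are more than $r$ factors, so the map is onto by (\ref{sum}). Its
kernel has dimension $(n-l_1-l_2)\,u(F)-r\,u(F)=(k-l_1-l_2)\,u(F)$. \qed
\end{proof}

\begin{lemma}\label{step}
If $|F|\leq k-2$ and $j\notin F$, then
\begin{equation}\label{rec}
u(F)-\beta\ \leq\ u(F\cup\{j\})\ \leq\ \Big(1-\frac1r\Big)u(F).
\end{equation}
\end{lemma}

\begin{proof}
For $g\notin F\cup\{j\}$, the space $K_g^{F\cup\{j\}}$ is cut out of
$K_g^F$ by $\beta$ linear equations. This gives the lower bound. The spaces
$L^{F\cup\{j\}}\subseteq L^j$ and $K_j^F\subseteq U_j$ both lie in $L^F$,
and they meet in zero by (\ref{repair}). Hence
$r\,u(F\cup\{j\})+u(F)\leq r\,u(F)$. \qed
\end{proof}

\begin{rem}
The factor $1-1/r$ has a direct meaning here. The unsent data of node $j$
form one of $r$ summands of $L^F$ of equal dimension, and
$L^{F\cup\{j\}}$ must avoid that summand.
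\end{rem}

\section{SECRECY CAPACITY OF LINEAR MSR CODES}

It remains to iterate (\ref{rec}) from $u(\emptyset)=\alpha$. We keep the
two categories of \cite{HPX}.

\subsection{Category 1: The Exact Value}

\begin{corollary}\label{one}
If $|F|=m\leq k-1$ and $(m-1)\beta<r$, then $u(F)=\alpha-m\beta$.
\end{corollary}

\begin{proof}
The case $m=0$ is clear. For $m\geq1$, remove one node from $F$. By
induction the remaining set has $u=\alpha-(m-1)\beta$, so (\ref{rec}) gives
\[
\alpha-m\beta\ \leq\ u(F)\ \leq\ \alpha-m\beta+\frac{(m-1)\beta}{r}.
\]
The last fraction is less than $1$, and $u(F)$ is an integer. \qed
\end{proof}

\subsection{Category 2: The Upper Bound}

\begin{corollary}\label{two}
If $|F|=t+e\leq k-1$ with $t,e\geq1$ and $(t-1)\beta<r$, then
$u(F)\leq(r-t)\beta\,(1-1/r)^e$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{one} to $t$ nodes of $F$. Then add the other $e$ nodes
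one at a time, using the upper bound in (\ref{rec}). \qed
\end{proof}

\subsection{Putting Together}

\begin{theorem}[Huang, Parampalli and Xian]\label{main}
For every linear MSR code with parameters $\{n=d+1,k,d,\alpha,\beta\}$ and
all $l_1+l_2\leq k-1$,
\begin{equation}\label{formula}
B^{(s)}=(k-l_1-l_2)\big(\alpha-\pi(\beta,l_2)\big),\qquad
\pi(\beta,l_2)=\max_{|F|=l_2}H(S_g^F),
\end{equation}
where $H(S_g^F)$ is the same for all $g\notin F$. Moreover, let
$1\leq t\leq d-k+1$ and $e\geq1$, and read $\frac{d-k+1}{0}$ as $\infty$.
\begin{enumerate}
\item If $l_2\leq t$ and $\beta<\frac{d-k+1}{t-1}$, then
$\pi(\beta,l_2)=l_2\beta$.
\item If $l_2=t+e$ and $\frac{d-k+1}{t}\leq\beta<\frac{d-k+1}{t-1}$, then
\[
\pi(\beta,l_2)\geq t\beta+\beta(d-k-t+1)
\Big[1-\Big(\frac{d-k}{d-k+1}\Big)^e\Big].
\]
\end{enumerate}
Both statements also hold for each individual $H(S_g^F)$ with $|F|=l_2$.
\end{theorem}

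\begin{proof}
By (\ref{rank}) and Lemma \ref{key}, $H(S_g^F)=\alpha-u(F)$ for every
$g\notin F$. Lemmas \ref{capacity} and \ref{hidden} now give
(\ref{formula}). In case 1 we have $(l_2-1)\beta\leq(t-1)\beta<r$, so
Corollary \ref{one} gives $H(S_g^F)=l_2\beta$. In case 2, Corollary
\ref{two} gives
\[
H(S_g^F)\geq r\beta-(r-t)\beta\Big(1-\frac1r\Big)^e
=t\beta+(r-t)\beta\Big[1-\Big(1-\frac1r\Big)^e\Big].
\]
Substituting $r=d-k+1$ completes the proof. \qed
\end{proof}

\begin{rem}
In \cite{HPX}, $\pi(\beta,l_2)$ is written as $H(S_g^F)$ with $F$ left
implicit. We display the maximum because the file must be secret from every
eavesdropper. The proof of Lemma \ref{capacity} works for any nonempty
family of pairs $(E,F)$. For one fixed pair, (\ref{formula}) therefore
holds with $\pi(\beta,l_2)=H(S_g^F)$.
\end{rem}

\subsection{Further Discussions}

The proof uses regeneration only for nodes in $F$. It thus applies to codes
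in which only some nodes have optimal repair, provided that $F$ ranges over
subsets of those nodes. This includes the extension to systematic MSR codes
noted in \cite{HPX}.

One may also round down at every step of (\ref{rec}). With $u_0=\alpha$ and
$u_{m+1}=\lfloor(1-1/r)u_m\rfloor$, this gives the single bound
\[
B^{(s)}\leq(k-l_1-l_2)\,u_{l_2}.
\]
It is exact in Category 1 and at least as strong as Theorem \ref{main} in
Category 2. We do not claim that it is always attained in Category 2.

\section{CONCLUSION}

We have derived the secrecy capacity theorem for linear MSR codes from the
identity $L^F=\bigoplus_{i\in T}K_i^F$. The capacity formula is the
dimension of the kernel of a map onto $L^F$, and the estimates come from
two independent subspaces of $L^F$. The argument is linear throughout, so
it does not replace the auxiliary results of \cite{HPX} on nonlinear codes.

\end{document}
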